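# Exact Interaction-Enabled Bulk-Boundary Correspondence after Closure of the Global Band Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** When topological bands overlap in energy, their boundary modes can be lost although the bulk invariant is unchanged. Recent numerical work showed that attractive interactions then produce boundary solitons resembling the lost modes, provided a momentum-matching condition holds. Here we prove an exact correspondence. Consider the Su-Schrieffer-Heeger chain with onsite attraction and next-nearest-neighbor hopping at least as strong as the mean nearest-neighbor hopping. An edge soliton with a node on the second site exists if and only if the Zak phase is $\pi$. This holds at every dimerization, including near the transition, where momentum matching fails and the overlap with the lost mode tends to zero. We also find the unique density interaction that reconstructs the lost edge mode with unit fidelity, extend it to corner modes in any dimension, and give explicit conditions for nonlinear stability.

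---

***Introduction –*** Bulk-boundary correspondence usually relies on a global gap to keep boundary modes localized [1,2]. A dispersion proportional to the identity can close this gap and remove the modes without altering any Bloch eigenvector [3–5]. Ding *et al.* [6] recently found that interactions make such hidden topology visible again. At the self-localization threshold, their numerical edge and corner solitons have fidelity $\mathcal F\approx1$ with the boundary modes of a gapped parent lattice. They attribute this to a compatibility principle, which requires the band minimum to lie at the band-inversion momentum. However, surface solitons also occur in trivial lattices [6,7], and a large overlap is not a quantized property. Does any property of the interacting boundary change exactly when the bulk invariant does?

We show that one does. In the onsite model of Ref. [6], over a range that includes its main example and all dimerizations, an edge soliton can have an exact node on the second site precisely in the topological phase. We then replace momentum matching by a necessary and sufficient condition for $\mathcal F=1$, solve it in closed form, and treat corners and stability. Earlier nonlinear correspondences start from gapped bands or use a nonlinear chiral symmetry [8–11], and neither is available here. Exact exponential solitons are known in other lattices with tailored couplings [9,12].

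***Hidden topology and the parent edge mode –*** We use the extended Su-Schrieffer-Heeger (SSH) chain of Ref. [6], with cells $n\ge1$ and $\psi_{\alpha,0}=0$:

$$
\begin{aligned}
(H\psi)_{a,n}&=J_1\psi_{b,n}+J_2\psi_{b,n-1}+K(\psi_{a,n-1}+\psi_{a,n+1}),\\
(H\psi)_{b,n}&=J_1\psi_{a,n}+J_2\psi_{a,n+1}+K(\psi_{b,n-1}+\psi_{b,n+1}).
\end{aligned}\tag{1}
$$

Here $J_{1,2}=J\pm\delta>0$. We write $r=J_1/J_2$, $s=r^2$ and $\Delta=J_2-J_1$. The bands are $E_\pm(k)=2K\cos k\pm|J_1+J_2e^{ik}|$. For all $K$, the Zak phase is $\nu=\pi$ if $\delta<0$ and $\nu=0$ if $\delta>0$. The global gap closes for $2|K|>J+|\delta|$, so for $K\ge J$ it is closed at every $\delta$.

The parent $H_0$ is Eq. (1) at $K=0$. For $\nu=\pi$ it has the zero mode

$$
\varphi_{a,n}\equiv\varphi_n=\sqrt{1-s}\,(-r)^{n-1},\qquad\varphi_{b,n}=0,\tag{2}
$$

with density $\rho_n=\varphi_n^2$. The rest of its spectrum has $|E|\ge\Delta$.

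Stationary mean-field states obey

$$
\mu\psi=(H+\Phi)\psi,\qquad\Phi_{\alpha,n}=\sum_{l\ge1}V_{n-l}|\psi_{\alpha,l}|^2,\qquad\|\psi\|=1,\tag{3}
$$

where $V_m=V_{-m}$ tends to zero at large $m$. The fidelity is $\mathcal F=|\langle\varphi|\psi\rangle|^2$. The onsite model of Ref. [6] has $V_m=-U\delta_{m,0}$.

***Exact bulk-edge correspondence –*** Consider the onsite model with $K>0$. We call a solution an *edge soliton* if, for all $n$,

$$
|\psi_{a,n}|\le|\psi_{a,1}|,\qquad\mu+U|\psi_{b,n}|^2\le-\tfrac52K.\tag{4}
$$

Thus the $A$ density peaks at the edge, and the $B$ sites stay detuned from the band edge $-2K$ of their own sublattice. We call the soliton *nodal* if $\psi_{b,1}=0$.

**Result 1.** *(a) If $\delta\ge0$, no edge soliton is nodal, for any $K>0$ and any $U$. (b) If $\delta<0$ and $K\ge J$, a nodal edge soliton exists for some $U>0$, with $\mu$ below the bulk bands. Hence, for all $K\ge J$ and $\delta\neq0$,*

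$$
\text{a nodal edge soliton exists}\iff\nu=\pi.\tag{5}
$$

The case $K<0$ with repulsion follows by reversing the signs of $K$, $U$, $\mu$ and $\psi_b$.

Equation (5) sharpens the findings of Ref. [6] in three ways.

First, it needs no momentum matching. Since $E_-$ is convex in $\cos k$, its minimum lies at the band-inversion momentum $\pi$ only if $2K|\Delta|\ge J_1J_2$. At $K=J$ this fails for $|\delta|<(\sqrt5-2)J$, while Eq. (5) still holds.

Second, it remains exact where fidelity gives no signal. The solitons we construct have $\mathcal F=O(1-r)$ as the transition is approached (Sec. S1).

Third, it makes the weak $B$-impurity response of Ref. [6] exact. A potential of any strength on $B_1$ leaves a nodal soliton and its $\mu$ unchanged.

To prove (a), set $K=1$, $\omega=-\mu$ and $(\psi_{a,n},\psi_{b,n})=(-1)^{n-1}(a_n,b_n)$. With $w_{\alpha,n}=\omega-U|\psi_{\alpha,n}|^2$, Eq. (3) becomes

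$$
\begin{aligned}
w_{a,n}a_n-a_{n-1}-a_{n+1}+J_1b_n-J_2b_{n-1}&=0,\\
w_{b,n}b_n-b_{n-1}-b_{n+1}+J_1a_n-J_2a_{n+1}&=0.
\end{aligned}\tag{6}
$$

Here $a_1\neq0$, since otherwise Eqs. (4) and (6) give $\psi=0$.

Because $w_{b,n}\ge5/2$, the continued fraction $h_n/h_{n-1}=(w_{b,n}-h_{n+1}/h_n)^{-1}$ defines a sequence with $h_1=1$ and $0<h_n\le h_{n-1}/2$. Multiplying the second line of Eq. (6) by $h_n$ and summing gives

$$
(w_{b,1}-h_2)\,b_1=-J_1a_1+\sum_{n\ge2}(J_2h_{n-1}-J_1h_n)\,a_n.\tag{7}
$$

For $J_1\ge J_2$, the coefficient of $a_n$ is bounded in modulus by the positive number $J_2(h_{n-1}-h_n)+(J_1-J_2)h_n$. These numbers sum to at most $J_2+(J_1-J_2)=J_1$. Since $|a_n|\le|a_1|$ and $a_n\to0$, the sum in Eq. (7) has modulus strictly below $J_1|a_1|$. Therefore $b_1\ne0$.

Part (b) is proved in Sec. S1 by a fixed-point argument. The mechanism is destructive interference: a node requires $J_1a_1=J_2a_2+b_2$, and a profile peaked at the edge can meet this condition only when $J_2$ is the stronger bond.

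***Exact compatibility condition –*** We next ask when the whole $B$ sublattice is empty. We now allow any scalar dispersion $2\sum_{m=1}^RK_m\cos mk$ in place of $2K\cos k$, so the band minimum may lie anywhere. Define

$$
v_n=\sum_{m=n}^RK_m(-r)^{-m},\qquad\mu_*=\sum_{m=1}^RK_m\left[(-r)^m+(-r)^{-m}\right],
$$

with $v_n=0$ for $n>R$.

**Result 2.** *Equation (3) has a solution with $\psi_b\equiv0$ if and only if $\nu=\pi$ and*

$$
V_m=\frac{v_{m+1}-s\,v_m}{1-s}\quad(m\ge1),\qquad V_0=\frac{v_1}{1-s}-\sum_{m\ge1}s^mV_m.\tag{8}
$$

*The solution is then $\varphi$ up to a phase, so $\mathcal F=1$, and $\mu=\mu_*$.*

Indeed, for $\psi_b\equiv0$ the $B$ equation reads $J_1\psi_{a,n}+J_2\psi_{a,n+1}=0$. As noted in Ref. [6], this is the parent kernel, so it forces $r<1$ and $\psi=\varphi$. The $A$ equation becomes $\mu=\mu_*-v_n+\Phi_{a,n}$, where $v_n$ accounts for the bonds cut by the edge. Letting $n\to\infty$ gives $\mu=\mu_*$, and hence $\Phi_{a,n}=v_n$. For the geometric density $\rho_n$,

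$$
\Phi_{a,n+1}-s\,\Phi_{a,n}=(1-s)V_n,\qquad\Phi_{a,1}=(1-s)\sum_{m\ge0}s^mV_m.
$$

Thus $\Phi_{a,n}=v_n$ is equivalent to Eq. (8), which proves the result.

The required interaction is translation invariant and has the same range as the dispersion. In particular, onsite interaction alone never gives $\mathcal F=1$ when $K_R\ne0$. For Eq. (1), one further coupling suffices:

$$
U=-V_0=\frac{K(1+r^4)}{r(1-r^2)},\qquad W=V_1=\frac{Kr}{1-r^2},\qquad\mu_*=-K\left(r+\frac1r\right).\tag{9}
$$

At $K=J$ and $\delta=-0.4J$, the example of Ref. [6], these are $U\simeq2.95J$ and $W=0.525J$.

With Eq. (9), the condensate generates the single-site potential $-K/r$ on $A_1$. Now $H_0^2$ consists of two uniform chains, with hopping $J_1J_2$, onsite energy $J_1^2+J_2^2$, and an extra potential $-J_2^2$ on $A_1$. This is familiar from square-root topology [13]. Consequently,

$$
H+\Phi-\mu_*=H_0+\kappa H_0^2,\qquad\kappa=\frac{K}{J_1J_2}.\tag{10}
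$$

The self-consistent Hamiltonian therefore has every open-boundary eigenstate of the parent as an eigenstate, while its bulk bands remain $E_\pm(k)$.

***Exact higher-order correspondence –*** On a $d$-dimensional lattice with one corner, take the parent

$$
H_0=\sum_{i=1}^dH_i,\qquad H_i=\sigma_z^{\otimes(i-1)}\otimes H^{(i)}_{\rm SSH}\otimes\mathbb I^{\otimes(d-i)}.
$$

Here $\sigma_z$ is the sublattice sign, and $H^{(i)}_{\rm SSH}$ is the one-dimensional parent with ratio $r_i$. For $d=2$ this is the Benalcazar-Bernevig-Hughes lattice, whose quadrupole moment is $1/2$ exactly when $r_x,r_y<1$ [14]. We add a finite-range scalar dispersion along each axis.

Let $\rho^{(i)}_{\alpha,n}$ be the total density on sites whose $i$th coordinate is $(\alpha,n)$. In two dimensions these are row and column densities. Consider the interaction

$$
E_{\rm int}=\frac12\sum_{i,\alpha,n,l}V^{(i)}_{n-l}\,\rho^{(i)}_{\alpha,n}\rho^{(i)}_{\alpha,l}.\tag{11}
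$$

**Result 3.** *If all $r_i<1$ and each $V^{(i)}$ obeys Eq. (8), the parent corner mode $\varphi=\varphi^{(1)}\otimes\cdots\otimes\varphi^{(d)}$ is an exact stationary state. If some $r_i\ge1$, no density interaction gives a stationary state supported on the orbital $A\cdots A$.*

For a state on that orbital, the equation on the orbital with a single $B$ in position $i$ imposes the parent kernel along axis $i$. This forces the product form, which is normalizable exactly when all $r_i<1$. The remaining equation requires

$$
\Phi(\mathbf n)=\sum_iv^{(i)}_{n_i}+\text{const}.\tag{12}
$$

The marginal densities of $\varphi$ are the one-dimensional densities, so Eq. (11) produces this potential by Result 2. This proves Result 3.

Some long-range interaction is unavoidable for $d\ge2$. For nonzero dispersion, the potential (12) has different limits along an edge and in the interior, whereas a decaying interaction gives $\Phi\to0$ in every direction. If only the $x$ axis has a scalar dispersion, Eq. (11) is short-ranged in $x$ and independent of $y$. Interactions take this form when $y$ is a synthetic dimension [15].

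The exact states can also be stable.

**Result 4.** *Take the couplings (9) with the same $K>0$ and $J_1<J_2$ on every axis, and put $\theta=2s(2-s)/(1-s)$. In any dimension $d\geq1$, if*

$$
(1-\theta)(\kappa\Delta)^2>1,\tag{13}
$$

*then $\varphi$ is a nondegenerate local minimum of the energy at fixed norm, up to its global phase.*

The proof is in Sec. S2. Conservation of energy and norm then gives nonlinear orbital stability by the standard argument [16]. By the implicit function theorem, disorder or mistuning of size $\varepsilon$ leaves a stable state with $1-\mathcal F=O(\varepsilon^2)$.

The corner example of Ref. [6] has $K=J$ and $\delta=-0.6J$. There $\theta=31/120$ and $\kappa\Delta=15/8$, so Eq. (13) holds. Its one-dimensional example has $\kappa\Delta=20/21$, which puts $\mu_*$ just inside the band, and we claim no stability there. In one dimension, an added correlated hopping relaxes Eq. (13) to $\kappa\Delta>1$ for every $r<1$ (Sec. S2).

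***Conclusion –*** Hidden band topology determines an exact property of the interacting boundary. With onsite attraction, it decides whether an edge soliton can have a node on the second site. With the interactions (8) and (11), it decides whether the parent edge or corner mode is itself a stationary state. Neither statement needs momentum matching. All results are at mean-field level. For the nodal solitons, we have not determined stability, uniqueness, or existence in the remaining gap-closed strip $(J+|\delta|)/2<K<J$.

---

## Supplemental Material

### S1. Proof of Result 1(b)

Set $K=1$, so that $0<J_1<J_2$ and $J_1+J_2\le2$.

***Reduction –*** We seek a real solution of Eq. (6) with $b_1=0$ and $t=a_2/a_1\in(0,1)$. Form the pairs $c_n=(b_n,a_{n+1})^T/a_2$, so that $c_1=(0,1)^T$. Call $x=(c_2,c_3,\dots)$ the tail, with components $x_i$. For $n\ge2$,

$$
B_nc_n=Tc_{n+1}+T^Tc_{n-1},\quad B_n=\begin{pmatrix}w_{b,n}&-J_2\\-J_2&w_{a,n+1}\end{pmatrix},\quad T=\begin{pmatrix}1&0\\-J_1&1\end{pmatrix}.\tag{S1}
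$$

Write $Tc_2=(\beta,\Sigma)^T$, $u=Ua_2^2$ and $\tau=t^2/(1-t^2)$. The equations on $B_1$, $A_1$ and $A_2$, together with the definition of $w$, are equivalent to

$$
t=\frac{J_1}{J_2+\beta},\qquad u=t+\tau\Sigma,\qquad\omega=\frac1t+\Sigma+u,\qquad w_i=\omega-ux_i^2.\tag{S2}
$$

Given a square-summable solution, normalization fixes $a_2$ and hence $U=u/a_2^2$.

***A comparison matrix –*** Put

$$
\Omega=\max\{2.7,\ 1.7+1/(2r)\},\qquad B=\Omega\,\mathbb I-J_2\sigma_x.
$$

We claim there is a symmetric matrix $\bar S$ such that, with $\bar G=(B-\bar S)^{-1}$,

$$
\begin{pmatrix}\bar S&-T\\-T^T&B-\bar S\end{pmatrix}>0,\qquad\bar S\le\mathbb I,\qquad2\bar S<B,\qquad\bar G_{11},\bar G_{22}\le0.9.\tag{S3}
$$

The first condition is equivalent to $\bar G>0$ and $T\bar GT^T<\bar S$. All four conditions are jointly convex in $(J_1,J_2,\Omega,\bar S)$ and are preserved when $\Omega$ increases. They hold at the following four points. Matrices are listed as $(11,12,22)$, and the last two columns are rounded.

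| $(J_1,J_2)$ | $\Omega$ | $\bar S$ | $\bar G$ | $T\bar GT^T$ |
|---|---|---|---|---|
| $(0,0)$ | 2.7 | $(0.5,\,0,\,0.5)$ | $(0.455,\,0,\,0.455)$ | $\bar G$ |
| $(1,1)$ | 2.7 | $(0.52,\,-0.34,\,0.75)$ | $(0.511,\,0.173,\,0.571)$ | $(0.511,\,-0.338,\,0.736)$ |
| $(\frac23,\frac43)$ | 2.7 | $(0.9,\,-0.11,\,0.47)$ | $(0.886,\,0.486,\,0.715)$ | $(0.886,\,-0.105,\,0.461)$ |
| $(0,2)$ | 4.2 | $(\frac12,\,\frac16,\,\frac12)$ | $(0.411,\,0.241,\,0.411)$ | $\bar G$ |

For $r\ge1/2$, take the convex combination of rows 1, 2 and 3 that gives $(J_1,J_2)$. Row 2 has weight $2J_1-J_2$, so $\bar S_{22}\le\frac12+\frac14J_2(2r-1)\le r$.

For $r<1/2$, combine rows 1, 3 and 4. Row 4 has weight $(J_2-2J_1)/2$. The interpolated value of $\Omega$ is $2.7+\frac34J_1(1/r-2)$, which is at most $1.7+1/(2r)$ because $J_1\le2/3$.

This proves the claim, with

$$
\bar S_{22}\le3/4,\qquad\bar S_{22}\le\max\{1/2,r\}.\tag{S4}
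$$

***The linear tail –*** Fix any bounded sequence $w_i\ge\Omega$. Let $M_n$ be the block-tridiagonal operator of Eq. (S1) on the pairs $n,n+1,\dots$. Summing the first inequality of (S3) over neighboring pairs shows that $M_n$ is uniformly positive and that $M_n\ge(B-\bar S)\oplus0$. The same sum on the infinite chain shows that $-\Omega$ lies below the bulk bands.

Hence Eq. (S1) has a unique square-summable solution, and the first diagonal block $G_n$ of $M_n^{-1}$ obeys $0<G_n\le\bar G$. Define

$$
S_n=TG_nT^T=\begin{pmatrix}p_n&\beta_n\\\beta_n&\Sigma_n\end{pmatrix}\le\bar S.
$$

Then $0<p_n\le0.9$, and $|\beta_n|\le1/2$ because $0\le S_n\le\mathbb I$. Schur complementation gives $G_n=(B_n-S_{n+1})^{-1}$ and $c_n=G_nT^Tc_{n-1}$. In particular, $\beta=\beta_2$ and $\Sigma=\Sigma_2$.

Put $\zeta_n=(w_{a,n+1}-\Sigma_{n+1})^{-1}\in(0,1)$, $\zeta=\zeta_2$ and $j_n=J_2+\beta_n$. Inverting the $2\times2$ matrix gives

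$$
\beta_n=p_n(\zeta_nj_{n+1}-J_1),\qquad\Sigma_n=\zeta_n+\frac{\beta_n^2}{p_n},\qquad c_2=\begin{pmatrix}\beta\\\zeta(1+j_3\beta)\end{pmatrix}.\tag{S5}
$$

The first relation can be written as

$$
j_n=(1-p_n)J_2+p_n(\Delta+\zeta_nj_{n+1}).\tag{S6}
$$

Since $j_n$ is bounded, iteration gives $j_n\ge\Delta$. Also $j_n\le5/2$.

If $r\ge1/2$, Eq. (S4) gives $\zeta_n\le1/(2.7-r)\le r$. Then $\beta_n\le p_n\zeta_n\beta_{n+1}$, and iteration yields

$$
r\ge1/2\ \Longrightarrow\ \beta\le0.\tag{S7}
$$

Next let $\mathcal E_n=c_n^TG_n^{-1}c_n=c_{n-1}^TS_nc_{n-1}$. By (S3),

$$
\mathcal E_n-\mathcal E_{n+1}=c_n^T(B_n-2S_{n+1})c_n\ge\lambda|c_n|^2\ge\lambda\,\mathcal E_{n+1},\tag{S8}
$$

where $\lambda>0$ is the least eigenvalue of $B-2\bar S$ over the four rows of the table. By Cauchy-Schwarz, each component of $c_n$ has square at most $0.9\,\mathcal E_n$. Since $\mathcal E_2=\Sigma$ and $\mathcal E_3\le|c_2|^2$, the number $X=\max_i|x_i|$ obeys

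$$
X^2\le0.9\,\Sigma,\qquad X^2\le\max\{\|c_2\|_\infty^2,\ 0.9|c_2|^2\}.\tag{S9}
$$

Suppose $\beta\le0$. Then the second component of $c_2$ has modulus at most $\zeta$, and $\beta^2\le0.9e$ with $e=\Sigma-\zeta$. If also $\zeta\ge0.31$, then $\beta^2\le4\zeta e\le\Sigma^2$ and

$$
\Sigma^2-0.9|c_2|^2\ge e^2-0.19e+0.0096>0.
$$

If instead $\zeta<0.31$, we use $|\beta|\le1/2$. Thus

$$
\beta\le0\ \Longrightarrow\ \begin{cases}X\le\Sigma,&\zeta\ge0.31,\\X^2\le0.32,&\zeta<0.31.\end{cases}\tag{S10}
$$

***The fixed point –*** Fix a cap $t_+\in(0,1)$. Given $w$, solve the linear tail and set

$$
\begin{aligned}
t&=\min\{J_1/(J_2+\beta),\ t_+\},&u&=\max\{t+\tau\Sigma,\ \Omega-1/t-\Sigma\},\\
\omega&=1/t+\Sigma+u,&w_i'&=\max\{\Omega,\ \omega-ux_i^2\}.
\end{aligned}\tag{S11}
$$

The bounds above give $\Omega\le\omega\le\bar\omega$, with $\bar\omega$ independent of $w$. So $w\mapsto w'$ maps $[\Omega,\bar\omega]^{\mathbb N}$ into itself. This set is convex and is compact in the product topology.

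The map is continuous, by dominated convergence applied to $x(\tilde w)-x(w)=M_2(\tilde w)^{-1}(w-\tilde w)x(w)$. The Schauder-Tychonoff theorem states that a continuous self-map of a compact convex subset of a locally convex space has a fixed point. It remains to show that all three cutoffs in (S11) are inactive at such a point.

At a fixed point, $w_i\le\omega$. Define $z\in(0,1/2)$ by $z+1/z=\omega$. Then $z<t$, because $\omega>t+1/t$. From $\zeta_n\ge1/(\omega-\zeta_{n+1})$ we obtain $\inf_n\zeta_n\ge z$. Equation (S6) then gives $\inf_nj_n\ge\min\{J_2,\Delta/(1-z)\}$. Combining this with $t\le J_1/j_2$ and $z<t$, we find

$$
\Sigma\ge\zeta\ge z,\qquad1.7+\frac1{2r}\le2.2+\frac{1-z}{2t}.\tag{S12}
$$

***Removing the cutoffs –*** We show that

$$
D\equiv\omega-uX^2=1/t+\Sigma+(1-X^2)u>\Omega.
$$

For any $y$ we have the identity

$$
D-y/t=(1-y)\omega+y\Sigma+(y-X^2)u.\tag{S13}
$$

Note that $z+1/(2z)>1.7$ for $z\le3/8$. Taking $y=(1-z)/2$ and using $\Sigma\ge z$ therefore gives

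$$
z\le\tfrac38,\ \ X^2\le\tfrac{1-z}2\ \Longrightarrow\ D-\frac{1-z}{2t}\ge\frac12+z+\frac1{2z}>2.2.\tag{S14}
$$

*Case I: $\beta>0$.* By (S7), $t<r<1/2$, so it suffices to show $D-1/(2t)>1.7$. We use $X^2\le0.9\Sigma$. If $\Sigma\ge3/8$, then

$$
D-\frac1{2t}\ge\frac1{2t}+t+\Sigma(1-0.9t)\ge1.5+\tfrac38(0.55)>1.7.
$$

If $\Sigma<3/8$, then (S13) with $y=1/2$ gives $D-1/(2t)\ge z+1/(2z)>1.7$.

*Case II: $\beta\le0$, and either $\zeta<0.31$ or $\Sigma<3/8$.* By (S10) and (S12), one of the following holds:

- $z<0.31$, $\omega>3.53$ and $X^2\le0.32$;
- $z<3/8$, $\omega>3.04$ and $X^2\le9/64$.

In both, $u\le\omega-1$ gives $D\ge1+(1-X^2)(\omega-1)>2.7$. In both, (S14) also applies. Together with (S12), this gives $D>\Omega$.

*Case III: $\beta\le0$, $\zeta\ge0.31$ and $3/8\le\Sigma\le3/4$.* Now $X\le\Sigma$, so

$$
D\ge1/t+f,\qquad f=\Sigma+(1-\Sigma^2)(t+\tau\Sigma).
$$

The function $f$ is concave in $\Sigma$, so it suffices to bound it at the endpoints. The convex function $\tau(t)$ obeys $\tau\ge3.9t-1.804$ and $\tau\ge5.2t-2.7$. Using the first bound at $\Sigma=3/8$ and the second at $\Sigma=3/4$ gives $f\ge2.116t-0.207$. Hence

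$$
D\ge2\sqrt{2.116}-0.207>2.7.
$$

This settles $r\ge1/2$. For $r<1/2$, Eq. (S4) gives $X^2\le1/4$, so (S14) applies if $z\le3/8$. If $z>3/8$, then

$$
D-\frac{1-z}{2t}\ge\frac{11}{16t}+2.116t-0.207\ge2\sqrt{1.454}-0.207>2.2.
$$

Thus $D>\Omega$ in every case. The cutoff on $w_i'$ is inactive, and so is the cutoff on $u$, because $\omega\ge D>\Omega$.

Finally, suppose that fixed points had $t=t_+$ along a sequence $t_+\to1$. Then $\omega\ge\tau\Sigma\ge\tau/\omega$ forces $\omega\to\infty$. By (S4) and (S9), $w_i\ge0.3\,\omega$, so $x\to0$. Hence $J_1/(J_2+\beta)\to r<1$, contradicting $t=t_+$.

For $t_+$ close enough to 1, the fixed point therefore solves (S1) and (S2). It satisfies Eq. (4), since $t<1$, $X<1$ and $\omega\ge w_i>2.7$. Also $\mu<-\Omega$ lies below the bands. This proves Result 1(b).

By (S8), $\|x\|_1\le C$ with $C$ independent of the couplings. These solitons therefore have $\mathcal F\le(1-r^2)(2+C)^2$, as stated in the main text.

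### S2. Proof of Result 4

Up to a global phase, write $\psi=\sqrt{1-\|\eta\|^2}\,\varphi+\eta$ with $\eta\perp\varphi$, and let $\xi=\operatorname{Re}\eta$.

***One dimension –*** By Eq. (10), the change in energy is

$$
\langle\eta,(H_0+\kappa H_0^2)\eta\rangle-I[\xi]+O(\|\eta\|^3),\qquad I[\xi]=-2\sum_{n,l}V_{n-l}y_ny_l,\tag{S15}
$$

where $y_n=\varphi_n\xi_{a,n}$. Since $U=W(s+1/s)$,

$$
I=\frac{2W}s\Big[y_1^2+\sum_{n\ge1}(y_{n+1}-sy_n)^2\Big].
$$

Let $q_n=J_1\xi_{a,n}+J_2\xi_{a,n+1}$. Then $y_{n+1}-sy_n=-s\varphi_nq_n/J_1$. Summing over $n$ and using $\sum_ny_n=0$ gives $y_1=(s/J_1)\sum_n\varphi_nq_n$. Therefore

$$
I=\frac{2s\kappa}{1-s}\Big[\Big(\sum_n\varphi_nq_n\Big)^2+\sum_n\rho_nq_n^2\Big]\le\theta\kappa\|q\|^2,\tag{S16}
$$

by Cauchy-Schwarz and $\rho_n\le1-s$.

Let $\eta_\pm$ be the components of $\eta$ with chirality $\pm1$, and put $P_\pm=\|H_0\eta_\pm\|$. Then $P_\pm\ge\Delta\|\eta_\pm\|$ and $\|q\|\le P_+$. The quadratic part of (S15) is at least

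$$
(1-\theta)\kappa P_+^2+\kappa P_-^2-2P_+P_-/\Delta.\tag{S17}
$$

Under Eq. (13) this form is positive definite, so it is bounded below by a positive multiple of $\|\eta\|^2$.

***Any dimension –*** The $H_i$ anticommute, so $H_0^2=\sum_iH_i^2$. Thus Eq. (10) still holds, and $H_0^2\ge\Delta^2$ on the orthogonal complement of $\varphi$. The chirality is now $\sigma_z^{\otimes d}$.

The interaction (11) contributes $-\sum_iI[\xi^{(i)}]$. Here $\xi^{(i)}$ is the contraction of $\xi$ with the parent modes along all axes except $i$. Each $\xi^{(i)}$ is orthogonal to $\varphi^{(i)}$, so (S16) gives $I[\xi^{(i)}]\le\theta\kappa\|H_i\eta_+\|^2$. These bounds sum to $\theta\kappa P_+^2$, and (S17) follows again. This proves Result 4.

***Extension to every $r<1$ –*** In one dimension, add the translation-invariant correlated hopping

$$
g\sum_n\left(|\psi_{a,n}|^2|J_1\psi_{a,n}+J_2\psi_{a,n+1}|^2+|\psi_{b,n}|^2|J_1\psi_{b,n}+J_2\psi_{b,n-1}|^2\right),\qquad g>0.
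$$

Its gradient vanishes at $\varphi$, which therefore remains exact. It adds at least $g\sum_n\rho_nq_n^2$ to the quadratic part of (S15). For any integer $N\geq1$, splitting the sum at $N$ gives

$$
\Big(\sum_n\varphi_nq_n\Big)^2\le2N\sum_n\rho_nq_n^2+2s^N\|q\|^2.
$$

Thus for $g\ge2s\kappa(2N+1)/(1-s)$, the constant $\theta$ in (S17) is replaced by $4s^{N+1}/(1-s)$, which can be made arbitrarily small. Stability follows for large $g$ whenever $\kappa\Delta>1$.

This threshold is sharp for local minimality. If $\kappa\Delta<1$, the operator (10) has negative continuous spectrum, and a wave packet far from the edge lowers the energy.
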